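# A short proof that Cuntz's algebra $\mathcal Q_{\mathbb N}$ is simple and purely infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the defining relations that Cuntz's C\*-algebra $\mathcal Q_{\mathbb N}$ of the $ax+b$-semigroup is simple and purely infinite. A polynomial in the generators acts on a suitable finite row of isometries through a scalar matrix, and a counting argument shows that this matrix has almost the same norm as the polynomial. No conditional expectation, group action or normal form is needed. The same argument gives nuclearity, and it applies to $\mathcal Q_{\mathbb Z}$ and to the Cuntz–Li algebras of integral domains.

## 1. Introduction

The algebra $\mathcal Q_{\mathbb N}$ is the universal C\*-algebra generated by a unitary $u$ and isometries $s_n$, $n\ge1$, subject to

$$
s_ms_n=s_{mn},\qquad s_nu=u^ns_n,\qquad \sum_{k=0}^{n-1}u^ks_ns_n^*u^{-k}=1. \tag{1}
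$$

It is nonzero, since $u\delta_k=\delta_{k+1}$ and $s_n\delta_k=\delta_{nk}$ satisfy (1) on $\ell^2(\mathbb Z)$. We give a new proof of the main theorem of [2], which is Theorem 3.4 there.

**Theorem 1 (Cuntz).** *Let $A$ be any nonzero unital C\*-algebra generated by a unitary and isometries satisfying (1). For every nonzero $x\in A$ there are $a,b\in A$ with $axb=1$. In particular, $\mathcal Q_{\mathbb N}$ is simple and purely infinite.*

### Earlier proofs

Cuntz's proof [2] follows the pattern of his proof for $\mathcal O_n$ [1]. Cuntz and Li [3, §3] streamlined it and extended it to integral domains with finite quotients that are not fields. Theirs is the most direct detailed proof I know. It has five parts:

1. Analyse the commutative algebra $D$ generated by the projections $u^ks_ns_n^*u^{-k}$, and derive a normal form for polynomials in the generators.
2. Average over the dual of the multiplicative group, and determine the fixed-point algebra.
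3. Prove a universal property for the building blocks of that algebra, and use it to construct a second group action. Averaging again gives a faithful conditional expectation onto $D$.
4. Implement this expectation on a given polynomial by compressing with small projections, without losing norm.
5. Approximate, and invert an element close to $1$.

Other proofs identify the algebra with an instance of a general construction and then apply the theory of that construction. Laca and Raeburn [4, Corollary 6.6] use the Crisp–Laca theorem on boundary quotients, and Yamashita [5] uses topological higher-rank graphs. For the Cuntz–Li algebras, Kaliszewski, Landstad and Quigg [6] use crossed products, while Boava–Exel [7] and Giordano–Sierakowski [8] use partial crossed products. Simplicity has also been derived from groupoids [9] and product systems [10].

### What is new

The new ingredient is an elementary norm estimate, inequality (6) below. It makes parts 1–3 unnecessary and reduces part 4 to the choice of two integers. The whole proof is Section 2. Beyond the basic properties of the norm and order in matrices over a C\*-algebra, it uses only the Neumann series and the fact that projections with sum $1$ are orthogonal.

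The proof is also quantitative. Suppose $y$ is a polynomial of degree at most $d$ in $u$, in $r$ of the $s_p$ with $p$ prime, and in their adjoints. For each integer $M>d$ we construct an explicit finite scalar matrix $Y$ with

$$
\|Y\|\le\|y\|\le(1-d/M)^{-(r+1)/2}\,\|Y\|.
$$

Several ideas are borrowed. Separating affine maps on a small residue class, as in Step 3, comes from [2] and [3, Proposition 2]. The final perturbation argument is that of [1]. Comparing a large box with a slightly larger one is Følner's idea [11]. Treating a span of orthogonal isometries as a Hilbert space is the viewpoint of Doplicher and Roberts [12].

Section 3 contains complements and is not needed for Theorem 1.

## 2. The proof

For $k\in\mathbb Z$ and $n\ge1$, let $t_{k,n}$ be the isometry $u^ks_n$.

The second relation in (1) gives $s_nu^q=u^{nq}s_n$ for all $q\in\mathbb Z$. The projections in the third relation are orthogonal, so $s_n^*u^ks_n=0$ for $0<k<n$. Together these give

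$$
s_n^*u^ks_n=\begin{cases}u^{k/n}&\text{if }n\mid k,\\ 0&\text{otherwise.}\end{cases} \tag{2}
$$

The generators therefore act on the $t_{k,n}$ as follows, where the last formula assumes $p\mid n$:

$$
u^{\pm1}t_{k,n}=t_{k\pm1,n},\qquad
s_pt_{k,n}=t_{pk,pn},\qquad
s_p^*t_{k,n}=\begin{cases}t_{k/p,\,n/p}&\text{if }p\mid k,\\ 0&\text{otherwise.}\end{cases} \tag{3}
$$

**Proposition 2.** *Let $y\neq0$ lie in the \*-algebra generated by $u$ and the $s_n$, and let $0<\theta<1$. There are isometries $v,w\in A$ and a number $\lambda\ge\theta\|y\|$ such that $yv=\lambda w$.*

*Proof.* Choose distinct primes $p_1,\dots,p_r$ and $d\geq 1$ such that $y$ is a linear combination of words of length at most $d$ in the letters $u,u^*,s_{p_i},s_{p_i}^*$. Fix an integer $M>d$ with $(1-d/M)^{r+1}\ge\theta^2$.

**Step 1: $y$ acts through a scalar matrix.** For $1\le L\le M$, put

$$
F_L=\bigl\{(k,n):\ n=p_1^{a_1}\cdots p_r^{a_r},\quad M-L\le a_i<M+L,\quad -L\le k/n<L\bigr\},
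$$

where $k$ and the $a_i$ are integers. These finite sets increase with $L$.

Let $f=(k,n)\in F_L$ with $L<M$. Every $p_i$ divides $n$, so (3) applies. Each move in (3) changes the exponents $a_i$ and the ratio $k/n$ by at most $1$. Hence each letter sends $t_f$ to $0$ or to some $t_g$ with $g\in F_{L+1}$.

Put $E=F_{M-d}$ and $F=F_M$. Applying this observation at most $d$ times, we find scalars $Y_{gf}$ with $yt_f=\sum_{g\in F}t_gY_{gf}$ for all $f\in E$. In terms of the rows $T_E=(t_f)_{f\in E}$ and $T_F=(t_g)_{g\in F}$, this says

$$
yT_E=T_FY. \tag{4}
$$

**Step 2: the matrix has large norm.** There are $(2L)^r$ values of $n$ in $F_L$. For each of them, $k$ runs through $2L$ blocks of $n$ consecutive integers. Conjugating the third relation in (1) by a power of $u$ shows that $\sum_k t_{k,n}t_{k,n}^*=1$ over each block. Thus $\sum_{f\in F_L}t_ft_f^*=(2L)^{r+1}1$. In particular,

$$
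T_ET_E^*=c_E1,\qquad T_FT_F^*=c_F1 \tag{5}
$$

for positive numbers with $c_E/c_F=(1-d/M)^{r+1}\ge\theta^2$. Multiplying (4) by its adjoint gives

$$
c_E\,yy^*=T_FYY^*T_F^*\le c_F\|Y\|^2\,1, \tag{6}
$$

where $\|Y\|$ is the operator norm of $Y:\ell^2(E)\to\ell^2(F)$. Hence $\lambda:=\|Y\|\ge\theta\|y\|>0$.

**Step 3: unit vectors give isometries.** Two distinct affine functions agree in at most one point. So we can choose $j\in\mathbb Z$ such that the integers $k+nj$, for $(k,n)\in F$, are pairwise distinct. Choose $N$ so large that they remain distinct modulo $N$, and put $z=u^js_N$. Then

$$
t_{k,n}z=u^{k+nj}s_Ns_n,
$$

so (2) gives

$$
(t_fz)^*(t_gz)=\delta_{fg}1\qquad(f,g\in F). \tag{7}
$$

Choose unit vectors $\xi\in\ell^2(E)$ and $\eta\in\ell^2(F)$ with $Y\xi=\lambda\eta$. By (7),

$$
v=\sum_{f\in E}\xi_f\,t_fz\qquad\text{and}\qquad w=\sum_{g\in F}\eta_g\,t_gz
$$

are isometries. By (4), $yv=\lambda w$. ∎

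Since $yv=\lambda w$ also gives $\|Y\|\le\|y\|$, we have proved the two-sided estimate stated in the introduction.

*Proof of Theorem 1.* We may assume $\|x\|=1$. Choose a polynomial $y$ in the generators and their adjoints with $\|x-y\|<1/3$. Then $\|y\|>2/3$. Proposition 2 with $\theta=1/2$ gives isometries $v,w$ with $w^*yv=\lambda1$ and $\lambda>1/3$. Hence

$$
\|w^*xv-\lambda1\|\le\|x-y\|<\lambda,
$$

so $w^*xv$ is invertible. Take $a=(w^*xv)^{-1}w^*$ and $b=v$.

Simplicity follows at once. Pure infiniteness means that every nonzero hereditary subalgebra contains an infinite projection, and it follows in the usual way. If $x\ge0$ and $axb=1$, then $xb$ is left invertible. So $h=xb\,|xb|^{-1}$ is an isometry with $hh^*\in xAx$. The projection $hh^*$ is equivalent to $1$, and $1$ is infinite because $s_2$ is a nonunitary isometry. ∎

## 3. Complements

The results in this section are known. The first two are further applications of the method. The third is the adelic description that accompanies Theorem 1 in [2].

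### 3.1 Nuclearity

**Corollary 3.** *The algebra $A$ is nuclear.*

*Proof.* Keep the notation of Proposition 2 and fix any state $\omega$ on $A$. Define completely positive maps $\varphi:A\to M_F(\mathbb C)$ and $\psi:M_F(\mathbb C)\to A$ by

$$
\varphi(x)=\bigl(\omega(z^*t_g^*\,x\,t_fz)\bigr)_{g,f\in F},\qquad \psi(X)=c_F^{-1}T_FXT_F^*.
$$

They are unital by (7) and (5).

By (4) and (7), the columns of $\varphi(y)$ indexed by $E$ are those of $Y$. So the row $\Delta=T_F\varphi(y)-yT_F$ vanishes in the positions indexed by $E$. Also $\|\Delta\|\le2c_F^{1/2}\|y\|$, and the row $(t_f)_{f\in F\setminus E}$ has norm $(c_F-c_E)^{1/2}$. Therefore

$$
\|\psi\varphi(y)-y\|=c_F^{-1}\|\Delta T_F^*\|\le 2\|y\|\,(1-c_E/c_F)^{1/2}\le2\|y\|\,(1-\theta^2)^{1/2}.
$$

The same $E$, $F$ and $z$ can be used for any given finite set of polynomials, and $\theta$ can be arbitrarily close to $1$. Since polynomials are dense, $A$ has the completely positive approximation property. ∎

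Related approximating maps for $\mathcal O_n$ appear in [13, §7].

### 3.2 The algebra $\mathcal Q_{\mathbb Z}$ and integral domains

Let $R$ be an integral domain and let $H\subset R\setminus\{0\}$ be a multiplicative submonoid. Assume that $R/nR$ is finite for all $n\in H$, and that $\bigcap_{n\in H}nR=0$.

**Theorem 4.** *Let $A$ be a nonzero unital C\*-algebra generated by unitaries $u^k$ $(k\in R)$ and isometries $s_n$ $(n\in H)$ with*

$$
u^ku^l=u^{k+l},\quad s_ms_n=s_{mn},\quad s_nu^k=u^{nk}s_n,\quad \sum_{k\in R/nR}u^ks_ns_n^*u^{-k}=1.
$$

*Then $A$ is simple, purely infinite and nuclear.*

If $R$ is not a field and $H=R\setminus\{0\}$, the intersection condition is automatic, because $k\notin kmR$ whenever $k\ne0$ and $m$ is a nonzero nonunit. So Theorem 4 contains [3, Theorem 1], and in particular the result for $\mathcal Q_{\mathbb Z}$ in [2, Theorem 7.1].

*Proof.* The intersection condition forces $H$ to contain a nonunit $n$. Hence $R$ is infinite and $s_n$ is not unitary. Formulas (2) and (3) hold as before, with $u^bt_{k,n}=t_{k+b,n}$ and with the assumption $p\mid n$ read as $n\in pH$.

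Step 3 works for any finite $F\subset R\times H$. The element $j$ exists because $R$ is an infinite domain. For each nonzero difference of the elements $k+nj$, choose an element of $H$ that does not divide it, and let $N$ be the product of these elements.

It remains to find finite sets $E\subset F$ satisfying (4) and (5) with $c_E/c_F\ge\theta^2$. Write $y$ as a combination of words of length at most $d$ in letters $u^b$ $(b\in B)$ and $s_p,s_p^*$ $(p\in P)$, where $B\subset R$ and $P\subset H$ are finite. We use the following fact twice. If $\gamma(L)\ge1$ is bounded by a polynomial in $L$, then $\gamma(L)\ge\theta\gamma(L+d)$ for some $L\geq0$. Indeed, otherwise $\gamma(md)\ge\theta^{-m}$ for all $m$.

In the fraction field of $R$, let $\Gamma_L=\{\prod_{p\in P}p^{a_p}:|a_p|\le L\}$. Since $|\Gamma_L|\le(2L+1)^{|P|}$, we can fix $L$ with $|\Gamma_L|\ge\theta|\Gamma_{L+d}|$. Put

$$
q=\prod_{p\in P}p^{L+d},\qquad D_i=q\,\Gamma_{L+i}\subset H\quad(0\le i\le d).
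$$

Every $n\in D_d$ divides $q^2$, and $p^{\pm1}D_i\subset D_{i+1}$ for $p\in P$ and $i<d$.

Let $X$ be a set of representatives of the finite group $q^{-2}R/R$. Choose a finite set $C\subset R$ containing $0$ such that

$$
X+b/n\subset X+C\qquad(b\in B,\ n\in D_d).
$$

Let $C_\ell$ be the set of sums of $\ell$ elements of $C$, with repetitions allowed. Since $|C_\ell|\le(\ell+1)^{|C|}$, we can fix $\ell$ with $|C_\ell|\ge\theta|C_{\ell+d}|$. Define increasing finite sets

$$
G_i=\{(k,n)\in R\times D_i:\ k/n\in X+C_{\ell+i}\}\qquad(0\le i\le d).
$$

By (3), for $i<d$ and $f\in G_i$, each letter sends $t_f$ to $0$ or to some $t_g$ with $g\in G_{i+1}$. So (4) holds with $E=G_0$ and $F=G_d$.

Each coset of $R$ in $q^{-2}R$ meets $X+C_{\ell+i}$ in exactly $|C_{\ell+i}|$ points. Thus, for fixed $n\in D_i$, each residue class of $k$ modulo $n$ occurs exactly $|C_{\ell+i}|$ times in $G_i$. Consequently

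$$
\sum_{f\in G_i}t_ft_f^*=|\Gamma_{L+i}|\,|C_{\ell+i}|\,1.
$$

This gives (5) with $c_E/c_F\ge\theta^2$. The rest of Section 2 and the proof of Corollary 3 now apply unchanged. ∎

### 3.3 The adelic description

For completeness we deduce [2, Theorem 6.4] from Theorem 1. The deduction follows [2] and [3].

Let $G$ be the group of maps $x\mapsto ax+b$ with $a\in\mathbb Q_{>0}$ and $b\in\mathbb Q$, acting on the finite adeles $\mathbb A_f$. Let $\mathcal B=C_0(\mathbb A_f)\rtimes G$, with canonical unitary multipliers $U_g$. Let $\overline{\mathcal Q}_{\mathbb N}$ be the inductive limit of copies of $\mathcal Q_{\mathbb N}$ under the maps $x\mapsto s_mxs_m^*$.

**Corollary 5.** $\ \overline{\mathcal Q}_{\mathbb N}\cong\mathcal B\cong\mathcal K\otimes\mathcal Q_{\mathbb N}$.

*Proof.* Let $e$ be the indicator function of $\widehat{\mathbb Z}$. For $g(x)=nx+k$ with integers $n\ge1$ and $k$, the element $U_ge$ is an isometry in $e\mathcal Be$ with range projection $1_{k+n\widehat{\mathbb Z}}$. These isometries multiply as the maps $g$ do, and the sets $k+n\widehat{\mathbb Z}$, $0\le k<n$, partition $\widehat{\mathbb Z}$. So there is a unital homomorphism $\pi:\mathcal Q_{\mathbb N}\to e\mathcal Be$ with $\pi(t_{k,n})=U_ge$. It is injective by Theorem 1.

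Clearing denominators, we can write any $\gamma\in G$ as $h^{-1}g$, where $g,h\in G$ have integer coefficients. Hence $eU_\gamma e=(U_he)^*(U_ge)$ lies in the image of $\pi$. The functions $U_\gamma eU_\gamma^*=1_{\gamma\widehat{\mathbb Z}}$ span a dense subspace of $C_0(\mathbb A_f)$, so the elements $U_\gamma eU_{\gamma'}$ span a dense subspace of $\mathcal B$. Their compressions by $e$ are $(eU_\gamma e)(eU_{\gamma'}e)$. Thus $\pi$ is onto.

The sets $b+\widehat{\mathbb Z}$ with $b\in\mathbb Q\cap[0,1)$ partition $\mathbb A_f$. Their indicators are orthogonal projections equivalent to $e$, and their finite sums form an approximate unit for $\mathcal B$. Hence $\mathcal B\cong\mathcal K\otimes e\mathcal Be$.

Finally, let $V_n$ be the unitary $U_g$ for $g(x)=nx$. The embeddings $\iota_n(x)=V_n^*\pi(x)V_n$ satisfy $\iota_{nm}(s_mxs_m^*)=\iota_n(x)$. The image of $\iota_n$ is the corner of $\mathcal B$ defined by $1_{n^{-1}\widehat{\mathbb Z}}$. These projections, ordered by divisibility, form an approximate unit. So the $\iota_n$ induce an isomorphism $\overline{\mathcal Q}_{\mathbb N}\to\mathcal B$. ∎
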